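# A short proof of a fast approximation scheme for low-dimensional k-means

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen-Addad gave a randomized $(1+\varepsilon)$-approximation for $k$-means with opening costs in $\mathbb R^d$ that runs in time $nk(\log n)^{(d/\varepsilon)^{O(d)}}$. We give a short proof that relies on no earlier result about clustering. We write each squared distance as an integral over radii and evaluate each radius in a single quadtree cell, from a bitmap of the centers in that cell. A bottom-up dynamic program minimizes the resulting objective exactly, and a greedy pairing shows that its minimum is small. The algorithm is deterministic and runs in time $2^{(d/\varepsilon)^{O(d)}}nk\log^2 n$.

## 1. Introduction

An instance of *center-weighted $k$-means* consists of a nonempty finite set $A\subset\mathbb R^d$ of clients, a finite set $C\subset\mathbb R^d$ of candidates, opening costs $w:C\to[0,\infty)$, and an integer $1\le k\le |C|$. Put $n=|A|+|C|$. A *solution* is a set $S\subseteq C$ of size $k$, and

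$$\operatorname{cost}(S)=w(S)+\sum_{a\in A}\operatorname{dist}(a,S)^2,\qquad\text{where } w(S)=\sum_{c\in S}w(c).$$

Fix an optimal solution $S^*$, of cost $\mathrm{OPT}$. We write $B(p,r)$ for the closed ball of radius $r$ about $p$. Time is measured on a real RAM with floor and square root. Hidden constants in our bounds are absolute.

**Theorem 1.** *For $0<\varepsilon\le 1/2$, a deterministic algorithm finds a solution of cost at most $(1+\varepsilon)\mathrm{OPT}$ in time*

$$2^{(O(d/\varepsilon))^{2d}}\; nk\log^2 n .$$

*The same holds if solutions are allowed to have at most $k$ centers.*

Since $d/\varepsilon\ge2$, this time is at most $nk(\log n)^{(d/\varepsilon)^{O(d)}}$ for $n\ge4$. So Theorem 1 implies the main theorem of Cohen-Addad [3, Theorem 1.1].

As in [3], the version with $w=0$ and centers anywhere in $\mathbb R^d$ reduces to a finite $C$ by a theorem of Matoušek [12]. For fixed $d$ and $\varepsilon$, that theorem computes in time $O(|A|\log|A|)$ a set of $O(|A|)$ candidates containing a $(1+\varepsilon)$-approximate solution. Theorem 1 itself does not use it.

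### Previous results

Arora, Raghavan and Rao [1] and Kolliopoulos and Rao [11] gave approximation schemes for Euclidean $k$-median based on random dissections. Their analyses do not extend to squared distances. The first polynomial-time schemes for $k$-means in fixed dimension are due to Friggstad, Rezapour and Salavatipour [8] and to Cohen-Addad, Klein and Mathieu [6]. Both analyze local search, and [3] speeds that local search up.

Cohen-Addad, Feldmann and Saulpic [4] avoided local search and obtained randomized time $2^{(1/\varepsilon)^{O(d^2)}}n\operatorname{polylog}n$, even in doubling metrics. Cohen-Addad, Karthik C. S., Saulpic and Schwiegelshohn [5] refined the analysis of that algorithm. For fixed $d$ they obtained $2^{\tilde O(1/\varepsilon^{d-1})}n\operatorname{polylog}n$, the best bound I know of, with an almost matching conditional lower bound. Driemel et al. [7] extended the framework of [4] to $k$-median and facility location in partially doubling metrics. The $k$-means theorems of [4, 5] are stated without opening costs.

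### What is new

The contribution is a simpler proof. The proof in [3] uses the local search theorem of [6, 8] as a black box. The proofs in [4, 5] instead establish a structure theorem for solutions routed through portals. We need neither. The other main steps are replaced as follows.

| Earlier proofs | This proof |
|---|---|
| Delete some optimal centers cheaply to make room for current ones [3, 4, 5] | Choose one point from each pair of a greedy pairing |
| Relocate badly cut clients and bound their detours by cases [4, 5] | Bound one integral per client, moving no client |
| A dynamic program over portals [4, 5] or repeatedly rounded coordinates [3] | An exact dynamic program that takes unions of bitmaps |
| Start from a separate approximation algorithm and reduce the aspect ratio [3, 4, 5] | Start from farthest-first traversal, with no aspect-ratio reduction |

The main new ingredient is the surrogate objective of Section 3. Compared with [3], the resulting algorithm is deterministic, and its power of $\log n$ does not depend on $d$ or $\varepsilon$. It keeps the factor $k$ of [3], so it does not match the running times of [4, 5].

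Several ideas are borrowed. Shifted quadtrees for clustering go back to [1]. Keeping the badly placed centers of a current solution, and rounding centers to a grid in each cell, come from [3]. Our notion of a bad center and the use of repeated improvement follow [4]. Diagonal shifts with an odd denominator are due to Chan [2], and farthest-first traversal to Gonzalez [9]. Mixing two solutions through a pairing is in the spirit of Jain and Vazirani [10]. The integral identity for the cost is the standard layer-cake formula. Everything we use is proved below.

## 2. Reduction to one improvement step

**Proposition 2.** *Let $M\ge4d$ be a power of two and let $\delta=d/M$. Given any solution $L$, one can compute in time $2^{O(M^{2d})}nk\log n$ a solution of cost at most $\mathrm{OPT}+522\,\delta\operatorname{cost}(L)$.*

*Proof of Theorem 1 from Proposition 2.* We first find a crude solution, in time $O(dnk)$. Pick any client $a_1$. For $i=2,\dots,k$, let $a_i$ be a client farthest from $\{a_1,\dots,a_{i-1}\}$.

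Every client is within $2\sqrt{\mathrm{OPT}}$ of some $a_i$. Otherwise there would be $k+1$ clients at pairwise distances greater than $2\sqrt{\mathrm{OPT}}$. Two of them would share a nearest center in $S^*$, which is impossible because every client is within $\sqrt{\mathrm{OPT}}$ of $S^*$.

For each $i$, open a candidate $c$ minimizing $w(c)+|a_i-c|^2$. This minimum is at most $\mathrm{OPT}$. If fewer than $k$ distinct candidates are open, add the cheapest unopened ones until there are $k$. Each of these has opening cost at most $\mathrm{OPT}$, because $S^*$ contains $k$ such candidates. Every client is now within $3\sqrt{\mathrm{OPT}}$ of an open center, so the cost is at most $(k+9|A|)\mathrm{OPT}\le 9n\,\mathrm{OPT}$.

Let $M$ be the least power of two with $M\ge2100\,d/\varepsilon$, so that $522\delta\le\varepsilon/4$. Apply Proposition 2 successively $m=\lceil\log_4(18n)\rceil$ times. The final cost is at most

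$$\frac{\mathrm{OPT}}{1-\varepsilon/4}+\Big(\frac\varepsilon4\Big)^m 9n\,\mathrm{OPT}\le\Big(1+\frac\varepsilon3+\frac\varepsilon2\Big)\mathrm{OPT},$$

and the total time is as claimed.

For the version with at most $k$ centers, add $k-1$ candidates of opening cost zero, each farther from every client than all original candidates are. Every $k$-set $S$ of the new instance meets $C$ and costs the same as $S\cap C$. Every nonempty set of at most $k$ original candidates arises in this way, and $n$ at most doubles. ∎

It remains to prove Proposition 2. If $\operatorname{cost}(L)=0$, return $L$. Otherwise divide all coordinates by $\sqrt{\operatorname{cost}(L)}$ and all opening costs by $\operatorname{cost}(L)$. From now on,

$$\mathrm{OPT}\le\operatorname{cost}(L)=1\qquad\text{and}\qquad\delta\le 1/4 .$$

For each client $a$, fix a nearest center $\ell_a\in L$.

## 3. The surrogate objective

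### Cells and pixels

Choose a *shift* $j\in\{0,\dots,M\}$ uniformly at random. The randomness is only for the analysis, since the algorithm will try every $j$. For $i\ge1$, the *cells of level $i$* are the cubes

$$\frac{jM}{M+1}(1,\dots,1)+M2^{-i}\big(z+[0,1)^d\big),\qquad z\in\mathbb Z^d .$$

Each level refines the previous one. Divide each cell into $M^{2d}$ equal half-open cubes, $M^2$ along each side, called its *pixels*.

For $0<r<1$, let $Q_r(p)$ be the cell containing $p$ at the level $i$ with $2^{-i}\le r<2^{1-i}$. Its side lies in $(Mr/2,\,Mr]$, so its pixels have diameter at most $\sqrt d\,r/M\le\delta r$. Also $Q_r(p)\subseteq Q_{r'}(p)$ whenever $r\le r'$.

**Lemma 3.** *For any fixed $p\in\mathbb R^d$, $\rho\ge0$ and $0<r<1$,*

$$\Pr\big[B(p,\rho)\not\subseteq Q_r(p)\big]\le\delta\,(1+4\rho/r).$$

*Proof.* Let $s=M2^{-i}>Mr/2$ be the side of $Q_r(p)$. In each coordinate, the offset of the grid as a fraction of $s$ is $2^ij/(M+1)$ modulo $1$. Since $M+1$ is odd, this offset is uniform over $M+1$ equally spaced points of the circle $\mathbb R/\mathbb Z$.

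The ball leaves the cell only if, for some coordinate $h$, the offset is within $\rho/s$ of $p_h/s$ on this circle. This has probability at most $d\big(\frac1{M+1}+\frac{2\rho}{s}\big)\le\delta(1+4\rho/r)$. ∎

### The objective

We imitate the identity

$$\operatorname{dist}(a,S)^2=\int_0^\infty 2r\,\mathbf 1\big[S\cap B(a,r)=\emptyset\big]\,dr .$$

Put $H=\lceil\log_2(n/\delta)\rceil$ and $r_0=2^{-H}$, so that $nr_0^2\le\delta$. For $0<r<1$, say that $S$ **covers $a$ at radius $r$** if $r\ge r_0$ and some pixel of $Q_r(\ell_a)$ contains a point of $S$ and lies inside $B(a,r)$. The cell used here is the one containing $\ell_a$. It need not contain $a$. Define

$$\varphi_a(S)=\int_0^1 2r\,\mathbf 1[S\text{ does not cover }a\text{ at radius }r]\,dr,\qquad F(S)=w(S)+\sum_{a\in A}\varphi_a(S).$$

A client is never covered at a radius less than $\operatorname{dist}(a,S)$. Hence $\varphi_a(S)\ge\min\{1,\operatorname{dist}(a,S)^2\}$. For every shift and every solution $S$, it follows that

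$$F(S)\ge\min\{1,\operatorname{cost}(S)\}=\min\{\operatorname{cost}(L),\operatorname{cost}(S)\}.\tag{1}$$

In the other direction, the bound on pixel diameters shows that for $r_0\le r<1$,

$$\text{if some }c\in S\cap Q_r(\ell_a)\text{ has }|a-c|\le(1-\delta)r,\text{ then }S\text{ covers }a\text{ at radius }r.\tag{2}$$

## 4. The surrogate has a good solution

Pair the $k$ points of $L$ with the $k$ points of $S^*$ greedily: repeatedly take a closest pair $(\ell,f)\in L\times S^*$ whose members are both still unpaired. This pairing is used only in the analysis and does not depend on the shift.

**Lemma 4.** *Form $S$ by choosing one point from each pair, in any way. Then $|S|=k$, and $\operatorname{dist}(\ell,S)\le2\operatorname{dist}(\ell,S^*)$ for every $\ell\in L$.*

*Proof.* Points of $L\cap S^*$ are paired with themselves. So different pairs share no point, and $|S|=k$.

Let $f\in S^*$ be nearest to $\ell$, and consider the first pair taken that uses $\ell$ or $f$. At that moment $(\ell,f)$ was available, so this pair has length at most $|\ell-f|$. Both of its points are therefore within $2|\ell-f|$ of $\ell$, and one of them is in $S$. ∎

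**Lemma 5.** *For some shift there is a solution $S$ with $F(S)\le\mathrm{OPT}+522\,\delta$.*

*Proof.* For $\ell\in L$ put $\rho_\ell=2\operatorname{dist}(\ell,S^*)$. Call $\ell$ *bad* if $0<\rho_\ell<1$ and $B(\ell,\rho_\ell)\not\subseteq Q_{\rho_\ell}(\ell)$. By Lemma 3, each $\ell$ is bad with probability at most $5\delta$.

From each pair $(\ell,f)$, choose $\ell$ if $\ell$ is bad, and choose $f$ otherwise. By Lemma 4 the chosen points form a solution $S$. Since $w(L)\le1$,

$$\mathbb E\,w(S)\le w(S^*)+5\delta,\qquad\text{and}\qquad\Pr[f\notin S]\le5\delta\ \text{ for each }f\in S^*.\tag{3}$$

For every shift and every $\ell\in L$, there is a point $c_\ell\in S$ such that

$$|\ell-c_\ell|\le\rho_\ell\qquad\text{and}\qquad c_\ell\in Q_r(\ell)\ \text{ for all }r\in(0,1)\text{ with }r\ge\rho_\ell.\tag{4}$$

Indeed, if $\ell$ is bad, take $c_\ell=\ell$. Otherwise $B(\ell,\rho_\ell)$ lies in all these cells, and by Lemma 4 it contains a point of $S$.

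Now fix a client $a$. Let $\ell=\ell_a$, let $f\in S^*$ be nearest to $a$, and put

$$x_a=|a-\ell|,\qquad y_a=|a-f|,\qquad t=x_a+y_a .$$

Then $|\ell-f|\le t$ and $\rho_\ell\le2t$. Consider a radius $r<1$ with $r\ge r_0$ and $r\ge y_a/(1-\delta)$.

* **If $r\ge4t$, then $a$ is covered at radius $r$ for every shift.** By (4), $c_\ell\in Q_r(\ell)$ and $|a-c_\ell|\le3t\le(1-\delta)r$. So (2) applies.
* **If $r<4t$, then $a$ is uncovered at radius $r$ with probability at most $\delta(6+4t/r)$.** By (2), it is covered unless $f\notin S$ or $f\notin Q_r(\ell)$. The first event has probability at most $5\delta$ by (3). The second has probability at most $\delta(1+4t/r)$, by Lemma 3 applied to $B(\ell,t)$.

At all smaller radii, bound the probability by $1$. Integrating gives

$$\mathbb E\,\varphi_a(S)\le r_0^2+\frac{y_a^2}{(1-\delta)^2}+\int_0^{4t}2r\,\delta\Big(6+\frac{4t}r\Big)dr\le r_0^2+(1+4\delta)y_a^2+128\,\delta\,(x_a+y_a)^2 .$$

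We have $\sum_a x_a^2\le1$ and $\sum_a y_a^2\le1$, so $\sum_a(x_a+y_a)^2\le4$. Summing over the clients and using (3),

$$\mathbb E\,F(S)\le w(S^*)+\sum_a y_a^2+(5+1+4+512)\,\delta=\mathrm{OPT}+522\,\delta .$$

Some shift does at least as well as the average. ∎

## 5. The surrogate can be minimized exactly

**Lemma 6.** *For a given shift, a solution minimizing $F$ can be found in time $2^{O(M^{2d})}nk\log n$.*

*Proof.* Form a tree ordered by containment. Its root is $\mathbb R^d$. Below the root come the cells of levels $1,\dots,H$ that contain a candidate. The leaves are the individual candidates. Regard the root and each leaf as having a single pixel, namely itself. Then every pixel of a child lies in exactly one pixel of its parent.

The *bitmap* $P_Q(S)$ of a set $S$ at a node $Q$ is the set of pixels of $Q$ that contain a point of $S$. A node has at most $N=2^{M^{2d}}$ possible bitmaps.

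**Splitting the objective.** Splitting each integral $\varphi_a$ at the powers of two gives

$$F(S)=\sum_{\text{nodes }Q}g_Q\big(P_Q(S)\big),$$

where the functions $g_Q$ are as follows. At the root, $g_Q$ is the constant $|A|r_0^2$. At a leaf $c$, it is $w(c)$ for the nonempty bitmap and $0$ for the empty one. At a cell of level $i$,

$$g_Q(P)=\sum_{a:\ \ell_a\in Q}\ \int_{2^{-i}}^{2^{1-i}}2r\,\mathbf 1[\text{no pixel in }P\text{ lies inside }B(a,r)]\,dr .$$

No term is lost, because every $\ell_a$ is a candidate.

The indicator in this formula equals $\mathbf 1[r<u]$, where $u$ is the minimum, over pixels in $P$, of the distance from $a$ to the farthest corner of the pixel ($u=\infty$ if $P=\emptyset$). So each integral has a closed form. Each client contributes to $H$ cells. After sorting the candidates by their level-1 cells, we can therefore build the tree and tabulate all $g_Q$ in time $N^{O(1)}nH$.

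**The recurrence.** For $0\le h\le k$, let $T_Q(P,h)$ be the minimum of $\sum_{Q'}g_{Q'}(P_{Q'}(S))$ over all $S\subseteq C\cap Q$ with $|S|=h$ and $P_Q(S)=P$. Here $Q'$ ranges over $Q$ and its descendants, and an empty minimum is $\infty$. The table of a leaf is immediate.

For any other node $Q$, start with a table $T$ that is $0$ at $(\emptyset,0)$ and $\infty$ elsewhere. Absorb the children $Q'$ one at a time, each time replacing $T$ by

$$T_{\rm new}(P,h)=\min\big\{T(P_1,h_1)+T_{Q'}(P_2,h_2)\ :\ h_1+h_2=h,\ \ P_1\cup P_2^{\uparrow}=P\big\}.$$

Here $P_2^\uparrow$ is the set of pixels of $Q$ that contain a pixel in $P_2$. After the last child, set $T_Q(P,h)=T(P,h)+g_Q(P)$.

This is correct because a subset of $C\cap Q$ is an independent choice of one subset in each child. Its size is the sum of their sizes, and its bitmap is the union of their coarsened bitmaps. The minimum of $F$ over all solutions is $\min_PT_{\rm root}(P,k)$, and back-pointers give a minimizer.

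**Running time.** When absorbing $Q'$, we need only $h_1\le k$ and $h_2\le|C\cap Q'|$. That step therefore takes time $N^{O(1)}k\,|C\cap Q'|$. The nodes at each depth partition $C$, so the total is $N^{O(1)}nkH$. Since $H=O(\log n+\log M)$, this is the claimed bound. ∎

*Proof of Proposition 2.* For each of the $M+1$ shifts, compute a minimizer of $F$ by Lemma 6. Among these solutions and $L$, return one of least true cost. By Lemma 5 and (1), its cost is at most $\mathrm{OPT}+522\delta$. Computing all the $\ell_a$, or the true cost of one solution, takes time $O(dnk)$. The factors $d$ and $M+1$ are absorbed in $2^{O(M^{2d})}$. Undoing the scaling proves the proposition, and with it Theorem 1. ∎
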